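\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mk}{\leftrightarrow}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title{A Short Proof for Multistage Successive Refinement\\ with Degraded Side Informations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tian and Diggavi's characterization of the rate-distortion region for multistage Wyner-Ziv coding with degraded side informations. The converse expands one joint entropy by the chain rule, with the messages placed between the side informations, and then applies subadditivity of entropy. Achievability and the alphabet bounds are also proved in full. The alphabet bounds imply the originally stated ones unless there are exactly two stages. In that case the original bound is one letter smaller than ours, and we show by an example that it cannot hold.
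\end{abstract}

\section{Introduction}

In successive refinement, a source is described in stages, and each stage improves on the reconstruction of the previous one. The problem originates with Koshelev \cite{Koshelev} and with Equitz and Cover \cite{EC}, and its rate-distortion region was found by Rimoldi \cite{Rimoldi}. Lossy coding with side information at the decoder was solved by Wyner and Ziv \cite{WZ}. Heegard and Berger \cite{HB} extended that solution to one message sent to several decoders with degraded side informations.

Steinberg and Merhav \cite{SM} joined the two problems and settled the case of two stages. Tian and Diggavi \cite[Theorem 1]{TD} then determined the region for any number of stages. The work in their proof lies in the converse, which uses two iterated decompositions and several Markov conditions among past and future samples. Later work has mainly sought to weaken the degradedness assumption. Timo, Chan and Grant \cite{TCG} gave an inner bound for arbitrary side informations, and Timo, Oechtering and Wigger \cite{TOW} proved converses under a conditionally less noisy order, for restricted distortion measures.

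The converse closest to ours is that of Unal and Wagner \cite{UW}, for the problem with one message. They establish a linear programming bound, add its monotonicity constraints along a chain of side informations, and regroup the result into a sum of the Heegard-Berger form. The same rearrangement underlies the present proof, but here it takes a single use of the chain rule.

In this work we list the side informations and the messages alternately, put the source last, and expand the entropy of the list. Each message contributes at most its length, and every other term is bounded by subadditivity. This gives the rate constraints of the converse at once. Degradedness is needed only for single-letter variables.

Several ingredients are known. The auxiliary variables are those of \cite{TD}. The identity in Lemma \ref{lem:id} is a form of the conservation law for directed information \cite{MM}, and its two-stage case was used to evaluate examples in \cite{Kerpez} and \cite[Appendix D]{TD}. For achievability we apply the Wyner-Ziv code of Li and Anantharam \cite{LA} once per stage, and move bits between stages as in \cite{Effros}. The alphabet reduction is a variant of the usual support argument \cite{CK}. None of these results is assumed below.

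Section \ref{sec:prelim} states the problem, and Section \ref{sec:main} states and proves the theorem. Section \ref{sec:alph} compares our alphabet bounds with those of \cite{TD}, and Section \ref{sec:concl} concludes. Appendix \ref{app:card} contains the alphabet reduction. Appendix \ref{app:ex} contains the two-stage example, which the main proof does not use.

\section{Notation and Problem Statement}
\label{sec:prelim}

All alphabets are finite and logarithms are to base 2. Boldface denotes a vector of length $n$. We write $W_1^j=(W_1,\dots,W_j)$, which is empty for $j=0$, and similarly for other variables indexed by stage. The source and side informations $(\vec X,\vec Y_1,\dots,\vec Y_N)$ consist of $n$ independent copies of
\[
X\mk Y_N\mk Y_{N-1}\mk\cdots\mk Y_1 .
\]
A distortion measure $d:\cX\times\hat{\cX}\to[0,\infty)$ is given, and $d(\vec x,\hat{\vec x})=\frac1n\sum_k d(x_k,\hat x_k)$.

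\begin{definition}
An $(n,M_1,\dots,M_N)$ code consists of messages $T_m=\phi_m(\vec X)\in\{1,\dots,M_m\}$ and reconstructions $\hat{\vec X}_m=\psi_m(T_1^m,\vec Y_m)\in\hat{\cX}^n$, $1\le m\le N$, where the maps $\phi_m,\psi_m$ are deterministic.
\end{definition}

\begin{definition}
The region $\cR(\vec D)$ is the set of $(R_1,\dots,R_N)$ such that, for every $\epsilon>0$ and all large $n$, some code satisfies
\begin{equation}
\tfrac1n\log M_m\le R_m+\epsilon,\qquad \E d(\vec X,\hat{\vec X}_m)\le D_m+\epsilon,\qquad 1\le m\le N. \label{eq:ach}
\end{equation}
\end{definition}

These definitions involve only the laws of the pairs $(X,Y_m)$, so stochastically degraded sources are covered as well.

\section{The Characterization of the Rate-distortion Region}
\label{sec:main}

For random variables $W_m\in\cW_m$ and maps $f_m:\cW_m\times\mathcal Y_m\to\hat{\cX}$, put
\[
r_m=I(X;W_m|W_1^{m-1},Y_m),\qquad S_m=\sum_{j=1}^m r_j,\qquad \Delta_m=\E d(X,f_m(W_m,Y_m)).
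\]
Let $\cR^*(\vec D)$ be the set of non-negative rate vectors for which some choice of $W_1^N$ and $f_1^N$ satisfies the following, for $1\le m\le N$.\footnote{Two evident misprints in \cite{TD} are corrected here: the direction of the rate inequality in (\ref{eq:ach}), and the index inside the sum in condition 4.}
\begin{enumerate}
\item $W_1^N\mk X\mk Y_N\mk\cdots\mk Y_1$.
\item $\Delta_m\le D_m$.
\item $|\cW_m|\le K|\cX|^{m-1}$, where $K=|\cX|+2N-1$.
\item $R_1+\dots+R_m\ge S_m$.
\end{enumerate}

\begin{theorem}
\label{thm:main}
For every $N$ and every discrete memoryless source with degraded side informations,
\[
\cR(\vec D)=\cR^*(\vec D).
\]
The equality also holds if condition 3 is dropped.
\end{theorem}

Under condition 1 we have
\begin{equation}
r_j=H(W_j|W_1^{j-1},Y_j)-H(W_j|W_1^{j-1},X). \label{eq:r}
\end{equation}
Moreover, the first entropy is unchanged if we also condition on $Y_1^{j-1}$, and the second is unchanged if we also condition on any of the side informations.

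\subsection{The converse}

\begin{lemma}
\label{lem:id}
Under condition 1, for $1\le m\le N$,
\[
H(X,Y_1^m)=S_m+\sum_{j=1}^m H(Y_j|W_1^{j-1},Y_1^{j-1})+H(X|W_1^m,Y_1^m).
\]
\end{lemma}

\noindent{\em Proof of Lemma \ref{lem:id}}

Let $V=(X,Y_1^m)$, and expand $H(V)=I(V;Y_1,W_1,\dots,Y_m,W_m,X)$ by the chain rule in the order written. Since $Y_j$ and $X$ are functions of $V$, they contribute the conditional entropies displayed. The variable $W_j$ contributes $I(V;W_j|W_1^{j-1},Y_1^j)$, which is $r_j$ by (\ref{eq:r}). \hfill$\square$

\medskip
The next lemma supplies condition 3. It is proved in Appendix \ref{app:card}.

\begin{lemma}
\label{lem:card}
Any $W_1^N,f_1^N$ satisfying condition 1 can be replaced by a choice satisfying conditions 1 and 3, without increasing any $S_m$ or $\Delta_m$.
\end{lemma}

\noindent{\em Proof of the converse of Theorem \ref{thm:main}}

Take a code satisfying (\ref{eq:ach}). Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and set
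\[
X=X_Q,\qquad Y_j=Y_{j,Q},\qquad W_j=\big(Q,\ T_1^j,\ (Y_{j,k})_{k\ne Q}\big).
\]
Then $(X,Y_1^N)$ has the law of the source. Given $Q$, $\vec X$ and all side informations at times other than $Q$, the law of $Y_1^N$ is $P_{Y_1^N|X}(\cdot|X_Q)$. Thus condition 1 holds. The pair $(W_j,Y_j)$ determines $(Q,T_1^j,\vec Y_j)$, so we may let $f_j(W_j,Y_j)$ be the $Q$-th letter of $\hat{\vec X}_j$. This gives $\Delta_j\le D_j+\epsilon$.

Write $F_j=(T_1^j,\vec Y_1,\dots,\vec Y_j)$. For every $m$,
\begin{align*}
nH(X,Y_1^m)&\stackrel{(a)}{=}H(\vec Y_1,T_1,\vec Y_2,T_2,\dots,\vec Y_m,T_m,\vec X)\\
&\stackrel{(b)}{\le}\sum_{j=1}^m\log M_j+\sum_{j=1}^m H(\vec Y_j|F_{j-1})+H(\vec X|F_m)\\
&\stackrel{(c)}{\le}\sum_{j=1}^m\log M_j+n\sum_{j=1}^m H(Y_j|W_1^{j-1},Y_1^{j-1})+nH(X|W_1^m,Y_1^m),
\end{align*}
where (a) holds because the source is memoryless and the messages are functions of $\vec X$, and (b) is the chain rule together with $H(T_j)\le\log M_j$. Step (c) is subadditivity: since $(W_1^j,Y_1^j)$ is a function of $(F_j,Q)$, each of the vectors $\vec Z$ in question satisfies
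\[
H(\vec Z|F_j)\le\sum_{k=1}^nH(Z_k|F_j)=nH(Z_Q|F_j,Q)\le nH(Z_Q|W_1^j,Y_1^j).
\]
Comparing (c) with Lemma \ref{lem:id} gives $nS_m\le\sum_{j\le m}\log M_j$, and hence $S_m\le\sum_{j\le m}(R_j+\epsilon)$.

It remains to remove $\epsilon$. By Lemma \ref{lem:card} we may use fixed alphabets of sizes $K|\cX|^{m-1}$. There are then finitely many choices of $f_1^N$, the channels $P_{W_1^N|X}$ form a compact set, and $S_m,\Delta_m$ are continuous in the channel. A limit point as $\epsilon\to0$ satisfies conditions 1--4. \hfill$\square$

\subsection{The achievability}

Attach independent exponential variables $E_a$ of mean one to the points of a finite set. For a distribution $p$ on the set, let $\sigma(p)$ be the point minimizing $E_a/p(a)$. Here $E_a/0=\infty$, and ties, which have probability zero, are broken in a fixed order. We use the following finite case of the Poisson matching lemma \cite{LA} (see also \cite{LL}).

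\begin{lemma}
\label{lem:match}
The point $\sigma(p)$ has distribution $p$. If $p(a),q(a)>0$, then
\[
\Pr\{\sigma(q)\ne a\mid\sigma(p)=a\}\le p(a)/q(a).
\]
\end{lemma}

\noindent{\em Proof of Lemma \ref{lem:match}}

Let $\mu_c=\max\{p(c)/p(a),\,q(c)/q(a)\}$, so that $\mu_a=1$. Apart from ties, both distributions select $a$ exactly when $E_c>\mu_cE_a$ for all $c\ne a$. This has probability
\[
\int_0^\infty e^{-s\sum_c\mu_c}\,ds=\frac1{\sum_c\mu_c}.
\]
For $q=p$ the value is $p(a)$, which proves the first claim. In general $\sum_c\mu_c\le1/p(a)+1/q(a)$. The conditional probability of agreement is therefore at least $(1+p(a)/q(a))^{-1}\ge1-p(a)/q(a)$. \hfill$\square$

\medskip
\noindent{\em Proof of the achievability of Theorem \ref{thm:main}}

Assume conditions 1, 2 and 4, with arbitrary finite alphabets. Fix $\epsilon>0$ and let $b_j=\lceil n(r_j+\epsilon/2)\rceil$. Draw selection rules $\sigma_j$ as above on the sets $\cW_j^n\times\{0,1\}^{b_j}$, independently of each other and of the source and side informations. Below, $P^n$ denotes the $n$-fold product of the indicated conditional law of $W_j$, defined arbitrarily on null events.

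For $j=1,\dots,N$ in turn, the encoder computes
\[
(\vec W_j,B_j)=\sigma_j\big(P^n(\cdot|\vec W_1^{j-1},\vec X)\times\text{uniform}\big).
\]
By Lemma \ref{lem:match} and condition 1, $(\vec W_1^N,\vec X,\vec Y_1^N)$ consists of $n$ independent copies of $(W_1^N,X,Y_1^N)$. The encoder pads the bit string $B_1B_2\cdots B_N$ with zeros and cuts it into consecutive messages of $\lfloor n(R_m+\epsilon)\rfloor$ bits. By condition 4, the first $m$ messages contain $B_1,\dots,B_m$ once $n\epsilon\ge4$.

For $j=1,\dots,m$ in turn, decoder $m$ takes $\hat{\vec W}_j$ to be the first component of
\[
\sigma_j\big(P^n(\cdot|\hat{\vec W}_1^{j-1},\vec Y_m)\times\text{point mass at }B_j\big).
\]
It then applies $f_m$ letter by letter to $(\hat{\vec W}_m,\vec Y_m)$.

If its first error occurs at layer $j$, then this selection, made with the true $\vec W_1^{j-1}$, differs from the encoder's. Condition on $\vec X$, $\vec Y_1^N$, $\sigma_1,\dots,\sigma_{j-1}$ and the value of $(\vec W_j,B_j)$. Both distributions are then fixed, so Lemma \ref{lem:match} bounds the probability of this error by
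\begin{equation}
\E\min\left\{1,\ 2^{-b_j}\,\frac{P^n(\vec W_j|\vec W_1^{j-1},\vec X)}{P^n(\vec W_j|\vec W_1^{j-1},\vec Y_m)}\right\}. \label{eq:err}
\end{equation}
By the law of large numbers, $1/n$ times the logarithm of the fraction converges in probability to
\[
H(W_j|W_1^{j-1},Y_m)-H(W_j|W_1^{j-1},X)\le r_j .
\]
The inequality follows from (\ref{eq:r}) and $W_1^j\mk Y_m\mk Y_j$. Hence (\ref{eq:err}) tends to zero.

By the law of large numbers for the distortions, the probability that $d(\vec X,\hat{\vec X}_m)>D_m+\epsilon/2$ for some $m$ also tends to zero. Fix rules $\sigma_1,\dots,\sigma_N$ for which this probability is at most its average. Since $d$ is bounded, the resulting deterministic code satisfies (\ref{eq:ach}) for large $n$. \hfill$\square$

\section{The Alphabet Sizes}
\label{sec:alph}

In place of condition 3, the statement in \cite{TD} requires
\begin{equation}
|\cW_1|\le K,\qquad |\cW_m|\le|\cX|\prod_{i<m}|\cW_i|+2N-2m-1,\quad 2\le m\le N. \label{eq:TD}
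\end{equation}
Our achievability proof allows any finite alphabets, and our converse provides alphabets of sizes $K|\cX|^{m-1}$, possibly with unused letters. It is therefore enough to check (\ref{eq:TD}) for these sizes. For $m\ge3$ its right side is at least $K|\cW_m|-1\ge|\cW_m|$. For $m=2$ its right side is $|\cW_2|+2N-5$. Thus Theorem \ref{thm:main} holds with (\ref{eq:TD}) for every $N\ne2$.

The final $-1$ in (\ref{eq:TD}) is presumably a misprint for $+1$, the value that agrees with the bound on $|\cW_1|$ at $m=1$. With $+1$ the check succeeds for $N=2$ as well. The following result, proved in Appendix \ref{app:ex}, shows that the correction is necessary.

\begin{theorem}
\label{thm:ex}
For $N=2$ and $|\cX|=2$, there are a source, a distortion measure, a vector $\vec D$ and a point of $\cR(\vec D)$ for which conditions 1, 2 and 4 force $|\cW_2|\ge10$.
\end{theorem}

In this case condition 3 allows ten letters, whereas (\ref{eq:TD}) allows at most nine.

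\section{Conclusion}
\label{sec:concl}

The multistage converse follows from writing the same chain rule twice, once for a code and once for a test channel, and comparing the two term by term. With one selection rule per stage for achievability and a count of linear equations for the alphabets, this gives an elementary proof of the whole characterization.

\appendix
\section{Proof of Lemma \ref{lem:card}}
\label{app:card}

Replace each $W_j$ by $W_1^j$, which changes no $S_m$ or $\Delta_m$. Now $W_j$ determines $W_{j-1}$, so
\[
r_j=H(X|W_{j-1},Y_j)-H(X|W_j,Y_j).
\]
We treat $m=1,\dots,N$ in turn, always discarding letters of probability zero.

At step $m$, keep the maps $f_j$, the channel $P_{Y_1^N|X}$ and the law of $(X,W_1^N)$ given $W_m$. Replace the law of $W_m$ by weights $\lambda(w)\ge0$ such that, for all $x$,
\begin{align}
\sum_w\lambda(w)P(x|w)&=P_X(x), \label{eq:c1}\\
\sum_{w\to v}\lambda(w)\,[P(x|w)-P(x|v)]&=0\qquad(v\in\cW_j,\ j<m). \label{eq:c2}
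\end{align}
Here $w\to v$ means that $W_m=w$ implies $W_j=v$. By (\ref{eq:c1}) the weights sum to one and the source law is preserved, and condition 1 still holds. The law of $X$ given any surviving letter of any $W_j$ is also preserved. For $j<m$ this is (\ref{eq:c2}), and for $j\ge m$ it holds because $W_j$ determines $W_m$. Hence all $S_j$ and $\Delta_j$ are affine functions of $\lambda$.

Require the $2N-1$ of them other than $S_N$ to keep their present values. The feasible weights form a polytope containing the present law of $W_m$. Choose a vertex that minimizes $S_N$. A vertex has no more nonzero coordinates than there are independent equations. For each $v$ the equations (\ref{eq:c2}) sum to zero over $x$, so by induction the number of surviving letters is at most
\[
|\cX|+(2N-1)+(|\cX|-1)\sum_{j<m}K|\cX|^{j-1}=K|\cX|^{m-1}.
\]
No new letters are created, so the bounds from earlier steps remain valid. \hfill$\square$

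\section{Proof of Theorem \ref{thm:ex}}
\label{app:ex}

We construct a problem in which $W_1$ must produce five different posteriors, each of which must split into two at the second stage.

\medskip
\noindent{\em The source}

Let $X$ and $Y=Y_2$ be binary, with $P_{Y|X}(0|0)=1$ and $P_{Y|X}(0|1)=a\in(0,1)$, and let $Y_1$ be constant. If $X=1$ has probability $q$, then $Y=0$ has probability $z(q)=1-q+aq$, and the posterior given $Y=0$ is $t(q)=aq/z(q)$. With $h$ the binary entropy, the mutual information is
\[
J(q)=h(q)-z(q)h(t(q))=h((1-a)q)-qh(a).
\]
The function $g=h+J-\frac12$ is strictly concave. Write $h^{[u]}$ for the tangent line to $h$ at $u$, and similarly for $J$ and $g$.

As $a\to0$, we have $J^{[q]}\to h^{[q]}\ge\log\frac32>\frac12$ on $[0,1]$, uniformly for $q\in[\frac13,\frac23]$. Also, for $0<u<0.01$,
\[
2h(s)-h^{[u]}(s)\le2h(s)+s\log u\le2\log(1+\sqrt u)<\tfrac12 .
\]
Since $J\le h$, we can fix $a$ so small that, for all such $q$ and $u$, we have $t(q)<0.01$ and
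\begin{equation}
g^{[q]}>h,\qquad h^{[u]}>g\qquad\text{on }[0,1]. \label{eq:sep}
\end{equation}

The analytic functions $1,q,h,J$ on $(0,1)$ are linearly independent, because only $h$ has unbounded derivative at $1$ and $J$ is not affine. Hence there are distinct $q_1,\dots,q_5\in[\frac13,\frac23]$ for which the rows $(1,q_i,h(q_i),g(q_i))$ have rank four. Let $P_X(1)$ be their mean.

Put $t_i=t(q_i)$ and $\ell_i(s)=2t_is-t_i^2$. In an open interval around $t_i$, the line $\ell_i$ is strictly above the other four. Choose $u_i^-<t_i<u_i^+$ in this interval and in $(0,0.01)$. Let $\gamma_i$ be $z(q_i)$ times the height of $h(t_i)$ above the chord of $h$ joining $u_i^-$ and $u_i^+$. Each $\gamma_i$ can be given any small positive value, so we can make the five rows $(1,q_i,h(q_i),g(q_i),\gamma_i)$ linearly independent.

\medskip
\noindent{\em The distortion measure}

Identify a reconstruction letter $c$ with the affine function $c(s)=(1-s)d(0,c)+s\,d(1,c)$. For a small $\eta>0$, let $C=\eta\max_i\ell_i$ and take the fifteen letters
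\[
\alpha_i^\pm(s)=h^{[u_i^\pm]}(s)+\eta\ell_i(s),\qquad \beta_i(s)=g^{[q_i]}(s)-\eta z(s)\ell_i(t(s)).
\]
These functions are affine. For small $\eta$ they are positive on $[0,1]$, the rows
\[
\rho_i=(1,q_i,h(q_i),\beta_i(q_i),\gamma_i)
\]
are independent, and every letter $c$ satisfies
\begin{align}
c(s)&\ge g(s)-z(s)C(t(s)),&&\text{with equality iff }(c,s)=(\beta_i,q_i)\text{ for some }i, \label{eq:l1}\\
c(s)&\ge h(s)+C(s),&&\text{with equality iff }(c,s)=(\alpha_i^\pm,u_i^\pm)\text{ for some }i,\pm. \label{eq:l2}
\end{align}
Indeed, (\ref{eq:sep}) gives (\ref{eq:l1}) strictly for the $\alpha$'s and (\ref{eq:l2}) strictly for the $\beta$'s. For $\beta_i$, (\ref{eq:l1}) follows from strict concavity of $g$ and $C\ge\eta\ell_i$. For $\alpha_i^\pm$, (\ref{eq:l2}) follows from strict concavity of $h$ near $u_i^\pm$, where $C=\eta\ell_i$. Elsewhere the tangent exceeds $h$ by a margin independent of $\eta$.

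\medskip
\noindent{\em The lower bound}

Take any $W_1,W_2,f_1,f_2$ satisfying condition 1. Let
\[
\Theta_1=\Pr\{X=1|W_1\},\qquad \Theta_2=\Pr\{X=1|W_1,W_2,Y=0\},
\]
and let $\E_0$ denote expectation restricted to the event $Y=0$. Then
\[
r_1=H(X)-\E h(\Theta_1),\qquad r_2=\E_0[h(t(\Theta_1))-h(\Theta_2)],
\]
and so $S_1+S_2=2H(X)-\frac12-\E g(\Theta_1)-\E_0h(\Theta_2)$. Put $L=2H(X)-\frac12+P_Y(1)\min_c c(1)$. Applying (\ref{eq:l1}) to $\Delta_1$ and (\ref{eq:l2}) to $\Delta_2$ gives
\begin{equation}
S_1+S_2+\Delta_1+\Delta_2\ge L+\E_0[C(\Theta_2)-C(t(\Theta_1))]\ge L. \label{eq:L}
\end{equation}
The last step is Jensen's inequality, since $\E[\Theta_2|W_1,Y=0]=t(\Theta_1)$.

Equality holds throughout exactly when $f_2$ minimizes $c(1)$ on $Y=1$ and each value of $W_1$ has an index $i$ for which, almost surely,
\[
(f_1,\Theta_1)=(\beta_i,q_i),\qquad (f_2(W_2,0),\Theta_2)\in\{(\alpha_i^-,u_i^-),(\alpha_i^+,u_i^+)\}.
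\]
The two indices agree because equality in Jensen's inequality requires $C(\Theta_2)=\eta\ell_i(\Theta_2)$. Both signs occur, because the conditional mean of $\Theta_2$ is $t_i$. In the case of equality, the probabilities $\pi_i=\Pr\{\Theta_1=q_i\}$ satisfy
\begin{equation}
\sum_i\pi_i\rho_i=\big(1,\ P_X(1),\ H(X)-S_1,\ \Delta_1,\ S_2-S_1\big). \label{eq:pi}
\end{equation}

Equality is attained with all $\pi_i=\frac15$: let $W_1$ be uniform with posteriors $q_i$, and let $W_2$ split $q_i$ into the two posteriors $t^{-1}(u_i^\pm)$. Take $(R_1,R_2,D_1,D_2)$ to be $(r_1,r_2,\Delta_1,\Delta_2)$ for this choice. This point is achievable by Theorem \ref{thm:main}.

By (\ref{eq:L}), every choice satisfying conditions 1, 2 and 4 at this point has the same values of $S_1,S_2,\Delta_1,\Delta_2$ and attains equality. Since the $\rho_i$ are independent, (\ref{eq:pi}) forces $\pi_i=\frac15$ for all $i$. Thus $f_2(W_2,0)$ takes all ten values $\alpha_i^\pm$, and $|\cW_2|\ge10$. \hfill$\square$

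\end{document}
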